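\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rek}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\lr}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hphi}{\widehat{\phi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\wick}[1]{\mathopen{:}\,#1\,\mathclose{:}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
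\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Convolving large families of $L$-functions]{The symmetry type of a convolution of\\ large families of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Due\~nez and Miller proved that the symmetry constant of the Rankin--Selberg convolution of two families is the product of their symmetry constants. They assume that coefficient averages can be evaluated over both families, and that the convolution is automorphic. Under GRH, we show that the product rule follows from counting alone. Let $\F$ be any set of cusp forms on $\GL_n$ of one duality type, and let $C$ bound the conductors of the $f\times\wt{f'}$ with $f,f'\in\F$. Suppose that $|\F|\ge C^{1/4+\eps}$ if the forms are self-dual, and that $|\F|\ge C^{1/2+\eps}$ if they are not. Then, for every set $\G$ of polynomially many cusp forms on $\GL_m$ of one duality type, the low-lying zeros of $\F\times\G$ obey the product rule at every level, with explicit support. The exponents $1/4$ and $1/2$ are both best possible. We assume no orthogonality relation, no functoriality, and no case of the Ramanujan conjecture. For smaller $\F$, we show that the rule for the $1$-level density holds against all $\G$ if and only if it holds against the dual of $\F$.
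\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}

Katz and Sarnak \cite{KS} predicted that the zeros near the central point in a natural family of $L$-functions are distributed like the eigenvalues near $1$ of large unitary, symplectic or orthogonal matrices. For restricted test functions this has been confirmed in many families; see for instance \cite{FI,ILS,Ru,ST}. Due\~nez and Miller \cite{DM} asked how the group changes when two families $\F$ and $\G$ are convolved. They encoded the three groups by a symmetry constant, equal to $0$, $1$ or $-1$ respectively, and proved the product rule
\begin{equation}\label{eq:rule}
c_{\F\times\G}\ =\ c_\F\cdot c_\G
\end{equation}
for the $1$-level density with sufficiently small support \cite[Theorem 1.3]{DM}. The Generalized Riemann Hypothesis (GRH) and functoriality are standing assumptions in their paper. In addition $\F$, $\G$ and $\F\times\G$ must all be ``NT-good''. The heart of this condition is an evaluation of the family averages of the coefficients at $p$ and $p^2$.

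Later work has clarified the constant and enlarged the support in special cases. Shin and Templier \cite{ST}, and then Sarnak, Shin and Templier \cite{SST}, identified the constant with a Frobenius--Schur indicator, for families satisfying a quantitative Sato--Tate law. Shashkov \cite{Sha} studied the convolution of two full spaces of holomorphic newforms under GRH. He obtained the $1$-level density with support $1/2$ in general, and with support $5/4$ for equal prime levels and distinct weights. In each of these works the coefficient averages come from a trace formula or from a parametrization of the family.

Our aim is to show that no such information is needed. Once $\F$ has enough members, \eqref{eq:rule} holds at every level, however those members and the members of $\G$ were chosen. We also find the exact exponent at which ``enough'' begins.

\subsection{Families and their low-lying zeros}

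By a \emph{cusp form} on $\GL_n$ we mean a cuspidal automorphic representation $\pi$ of $\GL_n(\mathbb{A}_\Q)$ whose central character has finite order. We write $\wt\pi$ for its contragredient and $Q(\cdot)$ for analytic conductors. The \emph{indicator} $c_\pi$ is $1$ if $L(s,\sym^2\pi)$ has a pole at $s=1$, is $-1$ if $L(s,\wedge^2\pi)$ has one, and is $0$ if $\pi\not\simeq\wt\pi$. Exactly one of these cases occurs.

\emph{Throughout we assume GRH, in the following form: the completed $L$-functions of $\pi\times\pi'$, $\sym^2\pi$ and $\wedge^2\pi$ have all their zeros on $\re s=1/2$, and have no poles away from $s=0,1$.}

\begin{defi}[Family]
Let $R\to\infty$ along some sequence, and put $\lr=\log R$. A \emph{family} on $\GL_n$ is a non-empty finite set $\F=\F_R$ of cusp forms on $\GL_n$ with $Q(f)\ll R^A$, where $n$ and $A$ are fixed. We write $\avg{\cdot}_\F$ for the average over $\F$, and put
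\[
c_\F\ =\ \avg{c_f}_\F,\qquad C_\F\ =\ \max_{f,f'\in\F}Q(f\times\wt{f'}),\qquad \wt\F\ =\ \{\wt f:f\in\F\}.
\]
The family is \emph{homogeneous} if $c_f$ depends on neither $f$ nor $R$.
\end{defi}

A \emph{test function} of \emph{radius} $\sigma$ is an even real function $\phi$ such that $\hphi$ is continuous, is smooth on $[0,\infty)$, and vanishes outside $[-\sigma,\sigma]$. Even real Schwartz functions with compactly supported Fourier transform are included. Summing over the zeros $\frac12+it$ of the completed $L$-function of $f\times g$, set
\[
D(f\times g;\phi)=\sum_{t}\phi\Big(\frac{t\lr}{2\pi}\Big),\qquad
Z(f\times g;\phi)=D(f\times g;\phi)-\hphi(0)\frac{\log Q(f\times g)}{\lr}.
\]
For $c\in\{0,1,-1\}$, let $\mathcal{Z}_c(\phi)$ be jointly Gaussian real random variables with
\begin{equation}\label{eq:gauss}
\E\,\mathcal{Z}_c(\phi)=-\frac c2\phi(0),\qquad
\mathrm{Cov}\big(\mathcal{Z}_c(\phi_1),\mathcal{Z}_c(\phi_2)\big)=(1+c^2)\int_\R|u|\,\hphi_1(u)\hphi_2(u)\,du .
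\end{equation}

\begin{defi}[Symmetry at every level]
The convolution $\F\times\G$ has \emph{symmetry constant $c$ at every level, with support $\sigma$}, if
\begin{equation}\label{eq:moments}
\lim_{R\to\infty}\Big\langle\prod_{l=1}^rZ(f\times g;\phi_l)\Big\rangle_{\F\times\G}\ =\ \E\prod_{l=1}^r\mathcal{Z}_c(\phi_l)
\end{equation}
for every $r\ge1$ and all test functions $\phi_1,\dots,\phi_r$ whose radii have sum less than $\sigma$.
\end{defi}

Suppose that $\log Q(f\times g)\sim\log R$, as is assumed in \cite{DM}. Then the case $r=1$ says that the $1$-level density tends to $\hphi(0)-\frac c2\phi(0)$, and the general case gives the $r$-level densities; see \S\ref{sec:rmt}.

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $\F$ and $\G$ be homogeneous families on $\GL_n$ and $\GL_m$ with
\[
|\F|\gg R^\alpha,\qquad |\G|\gg R^\beta,\qquad C_\F\ll R^\gamma\qquad(\alpha,\beta,\gamma>0).
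\]
Put $d=1$ if $c_\F=\pm1$, and $d=2$ if $c_\F=0$. Suppose that $\alpha>d\gamma/4$, and let $k$ be the least positive integer with $\alpha>d\gamma\,\frac{k+1}{4k+2}$. Then $\F\times\G$ has symmetry constant $c_\F\cdot c_\G$ at every level, with support
\[
\min(2\alpha/k,\ 2\beta).
\]
In particular, the support is $2\min(\alpha,\beta)$ when $\alpha>d\gamma/3$.
\end{thm}

The exponent $d/4$ cannot be lowered.

\begin{thm}\label{thm:sharp}
For $d=1$ and for $d=2$ there is a homogeneous family $\F$, with $C_\F\asymp R$ and $|\F|=R^{d/4+o(1)}$, such that \eqref{eq:moments} fails for $\G=\wt\F$, $c=c_\F c_\G$ and $r=1$, with test functions of arbitrarily small radius.
\end{thm}

Below the threshold some hypothesis on $\F$ is therefore required. For the $1$-level density we can say exactly which one.

\begin{thm}\label{thm:criterion}
Let $\sigma>0$, and let $\F$ be a family with $|\F|\gg R^{\sigma/2}$. Consider the assertion
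\begin{equation}\label{eq:level1}
\avg{Z(f\times g;\phi)}_{\F\times\G}=-\tfrac12c_\F c_\G\,\phi(0)+o(1)\quad\text{for all $\phi$ of radius less than $\sigma$.}
\end{equation}
It holds for every family $\G$ with $|\G|\gg R^{\sigma/2}$ if and only if it holds for $\G=\wt\F$. This is the case for all small $\sigma$ if the members of $\F$ are tempered at every place and satisfy the coefficient estimates \textup{(1.3)} and \textup{(1.5)} of \cite{DM}.
\end{thm}

Thus, in the setting of Due\~nez and Miller, only the size of $\G$ matters, and nothing need be assumed about $\F\times\G$. Theorem \ref{thm:main} also applies to natural families of every rank.

\begin{cor}\label{cor:universal}
Let $\F$ consist of all the non-self-dual cusp forms on $\GL_n$ of analytic conductor at most $R$. Let $\G$ be any homogeneous family with $|\G|\gg R^\beta$, where $\beta>0$. Then $\F\times\G$ has symmetry constant $0$ at every level, with support $\min(4,2\beta)$.
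\end{cor}

\begin{rek}[Limits of the results]
The support $2\min(\alpha,\beta)$ is exact in Example \ref{exa:gl2}, so the factor $2$ cannot be increased. We do not claim that the support is optimal when $k>1$ or $\alpha\ne\beta$. We stay in the range where the moments are Gaussian. Hence we do not separate the three orthogonal groups, and we do not recover Shashkov's support $5/4$ for full spaces of newforms. Finally, GRH enters our proofs in an essential way.
\end{rek}

\begin{rek}[Root numbers]
When $d=1$ we use Arthur's theorem that $f\times f'$ has root number $1$ if $c_f=c_{f'}\neq0$ \cite[Theorem 1.5.3]{Ar}. Like the rest of \cite{Ar}, that theorem depends on the twisted weighted fundamental lemma. Theorems \ref{thm:sharp} and \ref{thm:criterion}, and the case $d=2$ of Theorem \ref{thm:main}, do not use it.
\end{rek}

The main tool is a large sieve inequality for arbitrary families. Duke and Kowalski \cite{DK} were the first to derive such inequalities from Rankin--Selberg theory. Lichtman and Pascadi \cite{LP} showed that Rankin--Selberg coefficients form positive semi-definite matrices. Pascadi and Thorner \cite{PT} used this to obtain the large sieve constant $Y+C_\F^{1/2}|\F|$, up to small factors, for sums of length $Y$, and they reached shorter sums by H\"older's inequality. We use all of these ideas. However, we need a constant smaller than $Y^{1/2}|\F|$, and that bound supplies one only when $|\F|>C_\F^{1/2}$. No self-dual family exceeds this size by a power of $R$.

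To go further, we replace Dirichlet coefficients by Hermite polynomials in the local coefficients. The generating function then acquires a zero at the central point, and its functional equation changes sign. As a result, a \emph{sum} of two positive semi-definite matrices nearly vanishes off the diagonal, which bounds both matrices. For quadratic characters this amounts to removing the squares, a step that is central to Heath-Brown's large sieve \cite{HB}. The case $d=2$ is similarly related to Young's large sieve over rationals \cite{Yo}. Much of our work goes into preserving positivity when the Euler factors, gamma factors and conductors vary from pair to pair.

We review the number theory and the random matrix theory in \S\ref{sec:nt} and \S\ref{sec:rmt}. In \S\ref{sec:arb} we study arbitrary families and prove Theorem \ref{thm:criterion}. The large sieve is established in \S\ref{sec:sieve}, and Theorem \ref{thm:main} is deduced in \S\ref{sec:proof}. The examples in \S\ref{sec:examples} include the proofs of Theorem \ref{thm:sharp} and Corollary \ref{cor:universal}.

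\section{Number Theory Review}\label{sec:nt}

The letter $q=p^\nu$ denotes a prime power, and $1_\square(q)$ is $1$ or $0$ according as $\nu$ is even or odd. We write $b_\pi(q)$ for the sum of the $\nu$-th powers of the local roots of $\pi$ at $p$. All cusp forms have bounded degree and conductor $O(R^A)$, and all estimates are uniform in them.

We call a matrix \emph{positive} if it is positive semi-definite, and write $K\preceq K'$ if $K'-K$ is positive. Products, powers and exponentials of matrices are always taken \emph{entrywise}. By Schur's theorem they preserve positivity. A matrix-valued measure is positive if all its values are.

We use the standard theory of $L(s,\pi\times\pi')$ and of the symmetric and exterior squares \cite{JPS,Sh,GS,He}. The local factors are those of the local Langlands parameters. The completed functions have order one and satisfy the usual functional equations. In particular,
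\[
\Lambda(s,\pi\times\wt{\pi'})=N^{s/2}\prod_{j}\Gamma_\R(s+\mu_j)\cdot L(s,\pi\times\wt{\pi'})
\]
is entire unless $\pi=\pi'$, in which case it has simple poles at $0$ and $1$. If the degrees are $n$ and $n'$, then $Q(\pi\times\wt{\pi'})=N\prod_j(3+|\mu_j|)\ll Q(\pi)^{n'}Q(\pi')^n$; see \cite{BH} for the finite places. At every place, the exponents of $\pi$ are bounded by some $\vartheta<1/2$ depending only on the degree \cite{LRS,MS}. Hence $b_\pi(q)\ll q^\vartheta$. Likewise, the $L$-functions just mentioned have local roots bounded by $p^{2\vartheta}$, and $\re\mu_j\ge-2\vartheta$.

\subsection{Positivity and the explicit formula}

Define $a(q)$ and $a_\infty(y)$ by
\[
-\frac{L'}{L}(s,\pi\times\wt{\pi'})=\sum_q\frac{a(q)\log p}{q^s},\qquad a_\infty(y)=\sum_j\frac{e^{-\mu_jy}}{1-e^{-2y}}\quad(y>0).
\]
We treat the range $y\ge1$ at the infinite place as if it were one more prime. Thus we put
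\begin{gather*}
\fa(dy;\pi,\pi')=\sum_qa(q)(\log p)\,\delta_{\log q}+1_{y\ge1}\,a_\infty(y)\,dy,\\
L^\sharp(s;\pi,\pi')=\exp\int e^{-sy}\,\frac{\fa(dy;\pi,\pi')}{y}\qquad(\re s>1).
\end{gather*}
Gauss's integral for $\Gamma'/\Gamma$ gives
\begin{equation}\label{eq:factor}
\Lambda(\tfrac12+z,\pi\times\wt{\pi'})=\text{const}\cdot e^{\lambda z+u_\infty(z)}L^\sharp(\tfrac12+z;\pi,\pi'),
\end{equation}
where, with an absolute real constant $\kappa_0$,
\begin{align*}
\lambda&=\tfrac12\log N+\kappa_0nn'-\int_0^1\Big(a_\infty(y)e^{-y/2}-\frac{nn'}{2y}\Big)dy,\\
u_\infty(z)=u_\infty(z;\pi,\pi')&=\int_0^1\frac{e^{-zy}-1+zy}{y^2}\;y\,a_\infty(y)e^{-y/2}\,dy .
\end{align*}
This continues $L^\sharp$ to the plane. Put $\ell(\pi,\pi')=2\re\lambda$. Differentiating \eqref{eq:factor} logarithmically at $z=3$ and using Stirling's formula, we find that $\ell(\pi,\pi')=\log Q(\pi\times\wt{\pi'})+O(1)$.

In this notation the explicit formula reads
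\begin{equation}\label{eq:explicit}
Z(\pi\times\wt{\pi'};\phi)=-K_\phi(\pi,\pi')+2\cdot1_{\pi=\pi'}\,\phi\Big(\frac{\lr}{4\pi i}\Big)+O(1/\lr),
\end{equation}
where
\[
K_\phi(\pi,\pi')=\frac2\lr\re\int\hphi(y/\lr)e^{-y/2}\,\fa(dy;\pi,\pi').
\]
Indeed, the factor $e^{\lambda z}$ contributes $\hphi(0)\ell/\lr$ to the sum over zeros. The factor $e^{u_\infty}$ contributes $\frac2\lr\re\int_0^1(\hphi(0)-\hphi(y/\lr))a_\infty(y)e^{-y/2}dy\ll\lr^{-2}$.

At the finite places, part (i) of the next lemma is the positivity found in \cite{LP}. We give a proof that covers all places.

\begin{lem}\label{lem:pos}
\textup{(i)} The matrices $a(q)$ and $a_\infty(y)$, indexed by $\pi$ and $\pi'$, are positive. More precisely, there are a measure space $\Omega=\Omega_\infty\sqcup\bigsqcup_q\Omega_q$, a function $y:\Omega\to[\log2,\infty)$ equal to $\log q$ on $\Omega_q$, and functions $v_\pi$ on $\Omega$, such that
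\[
\int F(y)\,\frac{\fa(dy;\pi,\pi')}{y}=\big(F(y)v_\pi,\,v_{\pi'}\big)_{L^2(\Omega)}
\]
for all bounded measurable $F$ of compact support. The part $\Omega_q$ accounts for the atom at $\log q$.

\textup{(ii)} Let $f_0$ be a member of a family $\F$. The following real matrix on $\F$ is positive:
\[
B(f,f')=\ell(f,f_0)+\ell(f',f_0)-\ell(f,f')-\ell(f_0,f_0).
\]
\end{lem}

\begin{proof}
Since $\pi'$ is unitary, the local parameters of $\wt{\pi'}$ are the complex conjugates of those of $\pi'$. Write the parameter of $\pi_p$ as $\bigoplus_i\rho_i\otimes\mathrm{Sp}(m_i)$. Let $I_p$ be the inertia group, with its probability Haar measure, and let $\Phi$ be a Frobenius element. By the Clebsch--Gordan rule, $a(p^\nu)$ is the Gram matrix of the functions
\[
(l,\tau)\longmapsto\sum_{i:\,m_i\ge l}p^{-\nu(m_i-l)/2}\tr\rho_i(\Phi^\nu\tau)\qquad(l\ge1,\ \tau\in I_p).
\]
At infinity write the parameter as $\bigoplus_i\rho_i\otimes|\cdot|^{t_i}$, where the $\rho_i$ factor through the compact quotient $S^1\cup jS^1$ of the Weil group. Give $S^1$ the Poisson measure with parameter $e^{-y/2}$ and total mass $\frac12(1-e^{-y})^{-1}$. Give $jS^1$ the uniform measure of mass $\frac12(1+e^{-y})^{-1}$. The trivial character, the sign character and the two-dimensional character of weight $\kappa\ge2$ then have integrals
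\[
\frac1{1-e^{-2y}},\qquad\frac{e^{-y}}{1-e^{-2y}},\qquad\frac{e^{-(\kappa-1)y/2}}{1-e^{-y}}.
\]
These are exactly their contributions to $a_\infty(y)$. So $a_\infty(y)$ is the Gram matrix of the functions $\sum_ie^{-t_iy}\tr\rho_i$. This proves (i).

For (ii), let $V$ be the parameter of $f\times\wt{f'}$ at $p$, let $\mathsf{N}$ be its monodromy operator, and let $G^u$ be the upper ramification groups. The exponent of $p$ in the conductor is
\[
n^2-\dim V^{I_p,\,\mathsf{N}=0}+\int_0^U\big(n^2-\dim V^{G^u}\big)du,
\]
where one $U$ serves for all pairs in $\F$. The first dimension is the Gram matrix above with $\nu=0$. The second is an inner product of characters of $G^u$. Therefore $\log N$ is a constant minus a positive matrix. By (i), the integral in the definition of $\lambda$ contributes a limit of matrices of the same kind. Finally, if $\ell(f,f')=\text{const}-(x_f,x_{f'})$ for some vectors $x_f$, then $B(f,f')=(x_f-x_{f_0},x_{f'}-x_{f_0})$.
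\end{proof}

Let $v_1$ be the function attached to the trivial form on $\GL_1$, and put
\[
e_q=\sqrt\nu\,v_1\,1_{\Omega_q},\qquad v_\square=\sum_q1_\square(q)\frac{e_q}{\sqrt\nu},\qquad w_\phi=\frac y\lr\,\hphi\Big(\frac y\lr\Big)e^{-y/2}.
\]
The $e_q$ are orthonormal, and
\begin{equation}\label{eq:hilbert}
(v_\pi,e_q)=b_\pi(q)/\sqrt\nu,\qquad K_\phi(\pi,\pi')=2\re\,(w_\phi v_\pi,v_{\pi'}).
\end{equation}

\subsection{Consequences of GRH}

\begin{lem}\label{lem:grh}
There is an $\eta\in(0,1/20)$, depending only on the degrees, with the following properties.

\textup{(i)} Let $(E(q),E_0)$ be one of $(|b_\pi(q)|^2,1)$, $(b_\pi(q)^2,c_\pi^2)$ and $(b_\pi(q^2),c_\pi)$. Then
\[
\sum_q\frac{E(q)\log p}{q^{1+w}}-\frac{E_0}{w}
\]
continues holomorphically to $\re w\ge-\eta$, and is $O(\lr^{1-\eta}(1+|w|))$ there. Consequently, for smooth compactly supported $F$,
\begin{equation}\label{eq:pnt}
\frac1\lr\sum_q\frac{E(q)\log p}{q}F\Big(\frac{\log q}{\lr}\Big)=E_0\int_0^\infty F(u)\,du+O(\lr^{-\eta}).
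\end{equation}

\textup{(ii)} We have $L^\sharp(s;\pi,\pi')\ll_\eps(R(2+|s|))^\eps$. This holds for $\re s\ge1/2$ if $\pi\ne\pi'$, and for $\re s\ge1+\eps$ if $\pi=\pi'$.
\end{lem}

\begin{proof}
This is Littlewood's argument; we check that it needs no Ramanujan bound. Let $\Lambda$ be one of our completed functions, multiplied by $s(s-1)$ if it has poles. Compare its Hadamard expansions at $s=x+it$ and at $3+it$. By GRH,
\begin{equation}\label{eq:hadamard}
\Lambda'(s)/\Lambda(s)\ll_\eps\log(R(2+|t|))\qquad(\tfrac12+\eps\le x\le8).
\end{equation}
Choose a small $\eta_0>0$ with $2\vartheta<1-3\eta_0$. For $x\ge1-2\eta_0$, the bound \eqref{eq:hadamard} survives the removal of the conductor, the gamma factors and the ramified Euler factors. What remains is $O(1)$ for $x\ge3$. The three circles theorem, centred at $4+it$, now lowers the exponent of the logarithm to some $1-\eta$ on $x\ge1-\eta_0$. We may take $\eta\le\eta_0$.

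At unramified $p$, the coefficients for $\pi\times\wt\pi$, $\sym^2\pi$ and $\wedge^2\pi$ are $|b_\pi(q)|^2$ and $\frac12(b_\pi(q)^2\pm b_\pi(q^2))$. The ramified terms of the series in (i) contribute $\ll\sum_{p\text{ ramified}}p^{-\eta_0}\log p\ll\lr^{1-\eta_0}$. This proves the first claim, and \eqref{eq:pnt} follows by Mellin inversion on the line $\re w=0$.

For (ii), combine \eqref{eq:hadamard} with \eqref{eq:factor} and the bound $\lambda+u_\infty'(z)\ll\log(R(2+|t|))$, valid in vertical strips. The three circles theorem gives the claim for $x\ge1/2+\eps$, away from the pole. If $\pi\ne\pi'$, then $|\Lambda(x+it)|$ increases with $x\ge1/2$. Hence passing to $1/2\le x\le1/2+\eps$ costs only a factor $(R(2+|t|))^{O(\eps)}$.
\end{proof}

In particular, \eqref{eq:pnt} gives
\begin{equation}\label{eq:squares}
(w_\phi v_\pi,v_\square)=\tfrac14c_\pi\phi(0)+o(1),\qquad(w_\phi v_\square,v_\square)=\tfrac14\phi(0)+o(1).
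\end{equation}

\section{Random Matrix Theory Review}\label{sec:rmt}

Take a Haar-random unitary, symplectic or orthogonal matrix of large size, and let $c=0$, $1$ or $-1$ accordingly. Sum $\phi$ over its eigenangles, rescaled to mean spacing one, and subtract $\hphi(0)$. By the work of Hughes and Rudnick \cite{HR}, the mixed moments of these sums tend to the right side of \eqref{eq:moments} when the radii have sum less than $1$, or less than $2$ in the unitary case.

By inclusion--exclusion, a sum over $r$-tuples of zeros with distinct indices is a polynomial in sums over single zeros. The test functions that occur are products of the $\phi_l$, and radii add under products. So when $\log Q(f\times g)\sim\lr$, equation \eqref{eq:moments} says that these $r$-level densities agree with those of the corresponding group, in the common range of support.

We shall also need some facts about Gaussian polynomials, for which see \cite[Chapters 3 and 5]{Ja}. Let $(\xi)$ be a system of centred, jointly Gaussian, complex-valued variables that is orthonormal in $L^2$. The Wick monomial $\wick{\prod\xi^{a_\xi}}$ is $\prod\xi^{a_\xi}$ plus a combination of its proper divisors. The normalized Wick monomials
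\[
h=\wick{\prod\xi^{a_\xi}}\Big/\sqrt{\prod a_\xi!}
\]
form an orthonormal basis of the polynomials. For constants $m_l$ and linear forms $X_l$ there is an identity of polynomials
\begin{equation}\label{eq:wick}
\prod_{l=1}^r(m_l+X_l)=\sum_{S\subset\{1,\dots,r\}}\E\Big[\prod_{l\notin S}(m_l+X_l)\Big]\ \wick{\prod_{l\in S}X_l}\,.
\end{equation}
The expectations here are polynomials in the $m_l$ and the $\E[X_lX_{l'}]$. If $P$ is a combination of Wick monomials of degree $r$, hypercontractivity gives
\begin{equation}\label{eq:hyper}
\|P^j\|^2\le(2j)^{rj}\|P\|^{2j},\qquad\text{where }\|P\|^2=\E|P|^2 .
\end{equation}

Our variables come in independent blocks $(\xi_1,\dots,\xi_d)$, with $d=1$ or $2$. A \emph{paired} block is one real standard Gaussian if $d=1$, and is a complex standard Gaussian together with its conjugate if $d=2$. A \emph{free} block consists of $d$ independent complex standard Gaussians; its Wick monomials are ordinary monomials.

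To evaluate a polynomial in one block at a number $x$, we substitute $x^{(1)}=x$ for $\xi_1$ and, if $d=2$, $x^{(2)}=\bar x$ for $\xi_2$. When $d=1$ the number $x$ will be real. Put $\tau=t_1t_d$, and let $t^h=\prod_jt_j^{a_j}$, where $a_j$ is the degree of $h$ in $\xi_j$. For a paired block and $|t_j|<1$, Mehler's formula (see \cite{Is} for $d=2$) states that
\begin{equation}\label{eq:mehler}
\sum_hh(x)\ol{h(x')}\,t^h=(1-\tau)^{-d/2}\exp\Bigg(\frac{\sum_{j}t_jx^{(j)}\ol{x'^{(j)}}-\frac d2\tau(|x|^2+|x'|^2)}{1-\tau}\Bigg).
\end{equation}
For a free block the same sum equals $\exp\big(\sum_jt_jx^{(j)}\ol{x'^{(j)}}\big)$.

\section{Arbitrary Families and the $1$-Level Density}\label{sec:arb}

Fix a non-zero even smooth function $F\ge0$ of small support, and define $\phi_0$ by $\hphi_0(u)=e^{-2\pi|u|}(F*F)(u)$. This is a test function with $\hphi_0\ge0$ and $\phi_0(x)\gg(1+x^2)^{-1}$. Its radius $\sigma_0$ is as small as we please. Every test function satisfies $|\phi|\ll\phi_0$ on $\R$, so by GRH we have $|D(\cdot\,;\phi)|\ll D(\cdot\,;\phi_0)$. From \eqref{eq:explicit} we conclude that
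\begin{equation}\label{eq:offdiag}
K_{\phi_0}(\pi,\pi')\le O(1),\qquad K_\phi(\pi,\pi')\ll1+|K_{\phi_0}(\pi,\pi')|\qquad(\pi\ne\pi').
\end{equation}
For $\pi=\pi'$, the quantities $D(\pi\times\wt\pi;\phi_0)$ and $K_{\phi_0}(\pi,\pi)$ are non-negative, and their sum is $O(R^{\sigma_0/2})$. Taking $\sigma_0\le\sigma$, we get for every $\phi$ of radius $\sigma$ that
\begin{equation}\label{eq:diag}
K_\phi(\pi,\pi),\ Z(\pi\times\wt\pi;\phi)\ \ll\ R^{\sigma/2}.
\end{equation}

The next lemma is the only estimate for averages over $\G$ that we need.

\begin{lem}\label{lem:tight}
Let $\G$ be a family with $|\G|\gg R^\beta$. If the radii of the test functions $\psi_1,\dots,\psi_r$ have sum at most $2\beta$, then
\[
\Big\langle\prod_{l=1}^r|K_{\psi_l}(g,g')|\Big\rangle_{g,g'\in\G}\ \ll\ 1 .
\]
\end{lem}

\begin{proof}
The diagonal contributes $O(1)$ by \eqref{eq:diag}. Choose an odd $r'\ge r$, and take $\sigma_0\le2\beta/r'$. The real matrix $K_{\phi_0}$ is positive. Hence so is $K_{\phi_0}^{r'}$, and the average of its entries is non-negative. Since $r'$ is odd, it follows that
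\[
\big\langle|K_{\phi_0}|^{r'}\big\rangle\le2\big\langle\max(K_{\phi_0},0)^{r'}\big\rangle\ll1+R^{r'\sigma_0/2}/|\G|\ll1,
\]
where we used \eqref{eq:offdiag} and \eqref{eq:diag}. The second bound in \eqref{eq:offdiag} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Put $u_\F=\avg{v_f}_\F-c_\F v_\square$. The pairs with $g=\wt f$ have proportion at most $1/|\G|$, so the polar term in \eqref{eq:explicit} averages to $o(1)$. By \eqref{eq:hilbert} and \eqref{eq:squares},
\begin{equation}\label{eq:defect}
\avg{Z(f\times g;\phi)}_{\F\times\G}=-\tfrac12c_\F c_\G\phi(0)-2\re\,(w_\phi u_\F,u_{\wt\G})+o(1).
\end{equation}
Choose $\psi$ of radius less than $\sigma$ with $\widehat\psi\ge|\hphi|$. If \eqref{eq:level1} holds for $\F\times\wt\F$, then \eqref{eq:defect} shows that $(w_\psi u_\F,u_\F)\to0$. Applied to $\wt\G\times\G$, the same identity and Lemma \ref{lem:tight} show that $(w_\psi u_{\wt\G},u_{\wt\G})\ll1$. Now \eqref{eq:level1} follows from the Cauchy--Schwarz inequality. The converse is trivial.

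The two estimates from \cite{DM} imply that, for some $c$ and some $\delta,\mu>0$,
\[
\avg{b_f(p)}_\F\ll p^{-1/2}+p^\mu|\F|^{-\delta},\qquad\avg{b_f(p^2)}_\F=c+O(p^\mu|\F|^{-\delta}).
\]
Assume also that the forms are tempered. Then $c_\F=c+o(1)$ by \eqref{eq:pnt}. The components of $u_\F$ along the $e_q$ contribute to $(w_\psi u_\F,u_\F)$ the amount
\begin{equation}\label{eq:primepart}
\frac1\lr\sum_q\frac{\log p}{\sqrt q}\,\widehat\psi\Big(\frac{\log q}\lr\Big)\big|\avg{b_f(q)}_\F-c_\F1_\square(q)\big|^2,
\end{equation}
which is $o(1)$ if the radius is small. The component of $v_f$ orthogonal to the $e_q$ lives at infinity and at the ramified primes of $f$. By temperedness, its squared norm with weight $w_\psi$ is $\ll\lr^{-1}(1+\sum_{p\text{ ramified}}p^{-1/2}\log p)=o(1)$. Hence $(w_\psi u_\F,u_\F)\to0$.
\end{proof}

\section{A Large Sieve for Wick Polynomials}\label{sec:sieve}

In this section $\F$ is any homogeneous family, $c=c_\F$ and $d=2-c^2$. For $z\in\mathbb{C}^d$ we write
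\[
\one=(1,\dots,1),\qquad\iota z=(-z_d,\dots,-z_1),\qquad w=z_1+z_d .
\]
Thus $w=2z_1$ when $d=1$. The involution $\iota$ changes the signs of $w$ and of $\one\cdot z$.

\subsection{Coordinates and the generating function}

Cut $\Omega$ into the slices $a<y\le a+1$, for $a=0,1,2,\dots$. On each slice, use the Gram--Schmidt process to enlarge the set of $e_q$ lying there to a finite orthonormal system whose span contains the restrictions of all $v_f$, $f\in\F$. Call the resulting vectors $e_i$, and call those other than the $e_q$ \emph{new}. Slice by slice, we then have
\begin{equation}\label{eq:coords}
v_f=c\,v_\square+\sum_ix_i(f)e_i,\qquad x_q(f)=\frac{b_f(q)-c1_\square(q)}{\sqrt\nu}.
\end{equation}
If $d=1$, all the inner products involved are real, so the $x_i(f)$ are real.

Attach a paired block of variables to each $e_q$, and a free block to each new $e_i$. The \emph{length} of a variable is $q$ in the first case and $e^{a+1}$ in the second. The length $|h|$ of a monomial, Wick or ordinary, is the product of the lengths of its variables, counted with multiplicity. A polynomial has length at most $Y$ if all its monomials do. It does not matter here which kind of monomial is used. Evaluating block $i$ at $x_i(f)$ defines $P(f)$ for every polynomial $P$.

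The matrix-valued measure
\[
\fr(dy;f,f')=\fa(dy;f,f')-\sum_qb_f(q)\ol{b_{f'}(q)}(\log p)\,\delta_{\log q}
\]
is positive, since it comes from the components of the $v_f$ orthogonal to the $e_q$. Put $\fr^{(1)}=\fr$ and $\fr^{(2)}=\bar\fr$. Let $M_q(z)$ be the sum \eqref{eq:mehler} with $x=x_q(f)$, $x'=x_q(f')$ and $t_j=q^{-1/2-z_j}$. For $\re z_j>1/2$ define
\[
\D(z;f,f')=\prod_qM_q(z)\cdot\exp\Big(\sum_{j=1}^d\int e^{-(1/2+z_j)y}\,\frac{\fr^{(j)}(dy)}y\Big)=\int_{[0,\infty)^d}e^{-z\cdot y}\,\fd(dy;f,f').
\]
The product converges absolutely. Expanding it shows that $\fd$ is a positive matrix-valued measure. On a slice, $\fr(dy)/y$ has total mass $\sum x_i(f)\ol{x_i(f')}$, the sum being over the new vectors there, and it is supported on $y\le a+1$. Expanding the exponential slice by slice, we therefore obtain
\begin{equation}\label{eq:dominate}
\sum_{|h|\le Y}h(f)\ol{h(f')}\ \preceq\ \int_{\one\cdot y\le\log Y}e^{\one\cdot y/2}\,\fd(dy;f,f').
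\end{equation}

\begin{prop}\label{prop:sieve}
For every $\eps>0$ and $A'>0$ there is a $\delta>0$ with the following property. Let $v\in[0,\infty)^d$, and suppose that $Y=e^{\one\cdot v}\le R^{A'}$. Then the operator norm on $\ell^2(\F)$ of the matrix $K=\fd(v+[0,1]^d)$ satisfies
\begin{align}
\|K\|&\ll R^\eps\big(|\F|+Y^{1/2}\big),\label{eq:sieveA}\\
\|K\|&\ll R^{-\delta}|\F|+R^\eps\big(Y+C_\F^d/Y\big)^{1/2}.\label{eq:sieveB}
\end{align}
\end{prop}

We need an elementary approximation lemma.

\begin{lem}\label{lem:approx}
Let $G(s)$ be holomorphic for $|\re s|\le\eta$ and real for real $s$, with $|G(s)|\le M(1+|s|)^2$. Then there is a real function $G^\vee(u)\ll M(\log\lr)^3e^{-\eta|u|}$, linear in $G$, such that
\[
G(it)=\int_\R G^\vee(u)e^{-itu}\,du+O(MR^{-2})\qquad(|t|\le2\log\lr).
\]
\end{lem}

\begin{proof}
Let $W(s)=1-(\tan s)^{4J}$ with $J=\lceil\lr^6\rceil$. In the strip we have $|\tan s|\le1$, so $W(s)\ll\min(1,Je^{-2|\mathrm{Im}\,s|})$. For $|t|\le2\log\lr$ we have $1-W(it)=(\tanh t)^{4J}\le\exp(-4Je^{-2|t|})\le e^{-\lr^2}$. Take $G^\vee$ to be the inverse Laplace transform of $GW$, and estimate it on the lines $\re s=\pm\eta$.
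\end{proof}

\subsection{Proof of Proposition \ref{prop:sieve}}

It suffices to prove the bounds for small $\eps$, with $R^{O(\eps)}$ in place of $R^\eps$. Implied constants in exponents depend only on $n$, $A$ and $A'$.

The norm of a positive matrix is at most the sum of the norms of its diagonal blocks. We may therefore split $\F$ into $O(\lr)$ classes, according to the integer part of $\ell(f,f_0)$, and work on one class. On it, Lemma \ref{lem:pos}(ii) gives
\begin{equation}\label{eq:class}
\ell(f,f')=\rho-B(f,f')+\rho_f+\rho_{f'},\qquad0\le\rho_f\le1,
\end{equation}
where $\rho$ is a constant and $B$ is positive. Both $\rho$ and the entries of $B$ are $O(\lr)$, and $\rho-B(f,f')\le\log C_\F+O(1)$.

\medskip
\emph{Step 1: an odd functional equation.} Let $\mathbf{L}(z)=L^\sharp(\frac12+z_1;f,f')$ if $d=1$, and $\mathbf{L}(z)=L^\sharp(\frac12+z_1;f,f')L^\sharp(\frac12+z_2;f',f)$ if $d=2$. By \eqref{eq:mehler} and \eqref{eq:coords},
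\[
\log\D(z)=\log\mathbf{L}(z)+U_f(w)+U_{f'}(w)+J(z),
\]
where, with $\tau=q^{-1-w}$,
\begin{align*}
U_f(w)&=\sum_q\Big(-\frac d4\log(1-\tau)-\frac d2\,\frac{\tau\,|x_q(f)|^2}{1-\tau}+\frac{\tau}{2\nu}\Big(\frac{c^2}2-c\,b_f(q^2)\Big)\Big),\\
J(z)&=\sum_q\sum_{j=1}^d\frac{t_j\tau}{1-\tau}\,x_q^{(j)}(f)\ol{x_q^{(j)}(f')} .
\end{align*}
Since $b_f(q)\ll q^\vartheta$, the function $U_f(w)$ differs from
\[
\sum_q\frac1{\nu q^{1+w}}\Big(\frac d4-\frac d2|b_f(q)|^2+\frac{c^2}4-\frac c2b_f(q^2)\Big)
\]
by a function that is holomorphic and bounded on $\re w\ge-\eta$. In the sense of Lemma \ref{lem:grh}(i), the bracket has mean value $-(d+c^2)/4=-1/2$. Integrating that lemma in $w$, we get
\[
U_f(w)=\tfrac12\log w+u_f(w),\qquad u_f(w)\ll\lr^{1-\eta}(1+|w|)\quad(-\eta\le\re w\le3),
\]
where $u_f$ is holomorphic, and real on the real axis. The same lemma gives $\sum_q|x_q(f)|^2q^{-5/4}\ll\lr^{1-\eta}$. So $J$ converges absolutely, and is $O(\lr^{1-\eta})$, for $\re z_j\ge-\eta$. We have shown that
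\begin{equation}\label{eq:D}
\D(z)=w\,\mathbf{L}(z)\exp\big(u_f(w)+u_{f'}(w)+J(z)\big).
\end{equation}

Let $f\ne f'$, and let $\mathbf{\Lambda}(z)$ be the product of completed $L$-functions corresponding to $\mathbf{L}(z)$. It is entire, and $\mathbf{\Lambda}(\iota z)=\mathbf{\Lambda}(z)$. For $d=1$ this is Arthur's theorem on the root number. For $d=2$ it holds because the root numbers of $f\times\wt{f'}$ and $f'\times\wt f$ have product $1$.

The exponentials $e^{\lambda z}$ in \eqref{eq:factor} contribute $e^{\ell\,\one\cdot z/2}$ to $\mathbf{\Lambda}(z)$. When $d=2$ they also contribute $e^{i(z_1-z_2)\mathrm{Im}\,\lambda}$, which is $\iota$-invariant. Write $u_\infty^{(1)}=u_\infty(\cdot\,;f,f')$ and $u_\infty^{(2)}=u_\infty(\cdot\,;f',f)$, and put
\[
\Psi(z)=\sum_{j=1}^du^{(j)}_\infty(z_j)+G_f(w)+G_{f'}(w)-J(z),\qquad G_f(w)=\frac d4\rho_fw-u_f(w).
\]
Because of the factor $w$ in \eqref{eq:D}, we conclude from \eqref{eq:class} that
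\begin{equation}\label{eq:odd}
\Theta(z)=\D(z)\,e^{\Psi(z)}\,e^{(\rho-B)\one\cdot z/2}\quad\text{satisfies}\quad\Theta(\iota z)=-\Theta(z)\qquad(f\ne f').
\end{equation}

\medskip
\emph{Step 2: replacing $e^\Psi$ by a positive multiplier.} For a measure $m$ on $\R^d$ write $\widehat m(z)=\int e^{-z\cdot u}m(du)$, and let $|u|_1=\sum|u_j|$. Let $\mathcal{B}$ be the box of those $z=it$ with all $|t_j|\le\log\lr$. We claim that
\begin{equation}\label{eq:difference}
\Psi=\widehat m_1-\widehat m_2+O(R^{-1})\quad\text{on }\mathcal{B},
\end{equation}
where $m_1,m_2$ are positive matrix-valued measures, each entry of which satisfies $\int e^{\eta|u|_1/4}|m_i|(du)=o(\lr)$.

The function $J$ is already the transform of such a measure. For $u_\infty^{(j)}$, apply Lemma \ref{lem:approx} to $(e^{-sy}-1+sy)/y^2$, for each $0<y\le1$. Split the resulting real function into its positive and negative parts. Multiply these by the positive bounded matrix $ya_\infty(y)e^{-y/2}$, or by its conjugate, and integrate over $y$.

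For $G_f$, Lemma \ref{lem:approx} gives $G_f^\vee(u)=\kappa(u)\chi_f(u)$, where $-1\le\chi_f\le1$ and $\kappa(u)$ is a constant multiple of $\lr^{1-\eta}(\log\lr)^3e^{-\eta|u|}$. Now
\[
\chi_f+\chi_{f'}=(1+\chi_f)(1+\chi_{f'})-(1+\chi_f\chi_{f'})
\]
is a difference of two positive bounded matrices. This proves the claim.

Let $\mu_0$ be the convolution exponential of $m_1+\iota_*m_2$. It is positive, and
\[
\widehat\mu_0(z)=e^{\widehat m_1(z)-\widehat m_2(z)}H(z),\qquad H(z)=e^{\widehat m_2(z)+\widehat m_2(\iota z)}=H(\iota z).
\]
Each entry satisfies $\int e^{\eta|u|_1/4}|\mu_0|(du)\le R^{o(1)}$. Let $\mu$ be the restriction of $\mu_0$ to $|u|_1\le\eps\lr$. Then $\mu$ is positive, its entries have total variation at most $R^{o(1)}$, and its atom at $0$ dominates the all-ones matrix. By \eqref{eq:difference},
\begin{equation}\label{eq:mu}
\widehat\mu=e^\Psi H+O(R^{-\eta\eps/5})\quad\text{on }\mathcal{B}.
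\end{equation}

\medskip
\emph{Step 3: a reflection law.} Let $T=\lr/\log\lr$. For $x\in\R^d$ define the matrix
\begin{align*}
I(x)&=\frac1{(2\pi i)^d}\int_{\re z_j=1/2+\eps}\D(z)\,\widehat\mu(z)\,e^{x\cdot z+Tz\cdot z}\,dz\\
&=(4\pi T)^{-d/2}\iint e^{-|y+u-x|^2/4T}\,\fd(dy)\,\mu(du).
\end{align*}
The second expression shows that $I(x)$ is positive. Keeping only the atom of $\mu$ at $0$, it also shows that
\begin{equation}\label{eq:I1}
K\ \preceq\ O(T)\,I(v+u\one)\qquad(-1\le u\le1).
\end{equation}
On the diagonal, $|\D(z)|\le\D(\re z)\le R^{o(1)}$ along the contour, by \eqref{eq:D} and Lemma \ref{lem:grh}(ii). Hence
\begin{equation}\label{eq:I2}
I(x;f,f)\ll R^{2\eps}e^{(1/2+\eps)\one\cdot x}.
\end{equation}

For $f\ne f'$, the same two results show that $\D$ is holomorphic for $0\le\re z_j\le1$, and is at most $R^{o(1)}\exp(O(\lr^{1-\eta}|z|))$ there. Move the contours to $\re z_j=0$. The Gaussian makes the part outside $\mathcal{B}$ smaller than $R^{-1}$. Thus, uniformly in $x$,
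\begin{equation}\label{eq:I3}
|I(x;f,f')|\le R^{o(1)}\qquad(f\ne f').
\end{equation}
The bound \eqref{eq:sieveA} follows from \eqref{eq:I1}, \eqref{eq:I2} and \eqref{eq:I3}.

Put $\delta_0=\eta\eps/6$. For $f\ne f'$, inserting \eqref{eq:mu} gives
\[
I(x)=\frac1{(2\pi i)^d}\int_{\mathcal{B}}\Theta(z)H(z)\,e^{(x-\frac12(\rho-B)\one)\cdot z+Tz\cdot z}\,dz+O(R^{-\delta_0}).
\]
Write $z=it$ and substitute $t\mapsto\iota t$. By \eqref{eq:odd} we obtain, uniformly in $x$,
\begin{equation}\label{eq:reflect}
I(x;f,f')+I\big(\iota x+(\rho-B(f,f'))\one;f,f'\big)\ll R^{-\delta_0}\qquad(f\ne f').
\end{equation}

\medskip
\emph{Step 4: the variation of the conductor.} If $B$ were constant off the diagonal, \eqref{eq:reflect} would finish the proof. In general the point of reflection depends on the pair, and we average it against a Gaussian. Let $0<\theta<\eps$ be small, let $u_*=\max|B(f,f')|+2\lr$, and put
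\[
\omega(u;f,f')=\exp\Big(\frac\theta\lr\big(-u^2+(u+u_*)B(f,f')\big)\Big).
\]
This matrix is positive for $u\ge-u_*$. Each entry is invariant under $u\mapsto B(f,f')-u$, has integral at most $R^{O(\theta)}$, and lies between $R^{-O(\theta)}$ and $R^{O(\theta)}$ when $u=O(\lr)$.

A suitably scaled leading eigenvector $P$ of $K$ satisfies $P(f)\ol{P(f')}\preceq K$ and $\sum_f|P(f)|^2=\|K\|$. Let $V>0$ be such that $\mathcal{E}=\{f:|P(f)|\ge V\}$ is non-empty, and put $M(u)=\sum_{f,f'\in\mathcal{E}}\omega(u;f,f')$. Choose $u_0$ to maximize $M(u)e^{-\eps\theta u}$. This function is a sum of Gaussians centred at the points $\frac12(B(f,f')-\eps\lr)$, so $u_0$ lies between the extreme centres. Consequently $u_0=O(\lr)$, $u_0-\eps\lr\ge-u_*$, and
\begin{equation}\label{eq:u0}
\begin{gathered}
\rho-2u_0\le\log C_\F+\eps\lr+O(1),\qquad M(u_0)\ge|\mathcal{E}|^2R^{-O(\theta)},\\
\int_{-\infty}^{u_0-\eps\lr}M(u)\,du\ll M(u_0)R^{-\eps^2\theta}.
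\end{gathered}
\end{equation}

Consider the positive matrix
\[
\Pi=\int_{u_0-\eps\lr}^\infty\omega(u)\Big(I\big(v+(u_0-u)\one\big)+I\big(\iota v+(\rho-u_0-u)\one\big)\Big)du .
\]
We have $M(u)\gg M(u_0)$ for $|u-u_0|\le1$. Hence \eqref{eq:I1} and Schur's theorem give
\begin{equation}\label{eq:lower}
\frac{M(u_0)}T\ \ll\ \sum_{f,f'\in\mathcal{E}}\frac{\Pi(f,f')}{P(f)\ol{P(f')}}\ \le\ V^{-2}\sum_{f,f'\in\mathcal{E}}|\Pi(f,f')|.
\end{equation}

For $f\ne f'$, extend the integral defining $\Pi(f,f')$ to all of $\R$, and substitute $u\mapsto B(f,f')-u$ in its second term. The two terms then match as in \eqref{eq:reflect}, so the extended integral is $O(R^{-\delta_0+O(\theta)})$. By \eqref{eq:I3} and \eqref{eq:u0}, the parts that we added total at most $M(u_0)R^{-\eps^2\theta+o(1)}$ over all pairs. On the diagonal, \eqref{eq:I2} and \eqref{eq:u0} give
\[
\Pi(f,f)\ll R^{O(\eps)}\big(Y+C_\F^d/Y\big)^{1/2}.
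\]
Insert these bounds in \eqref{eq:lower} and divide by $M(u_0)$. If $\theta$ is small enough in terms of $\delta_0$, we find that
\[
V^2|\mathcal{E}|\ \ll\ R^{-\eps^2\theta/2}|\F|+R^{O(\eps)}\big(Y+C_\F^d/Y\big)^{1/2}.
\]
By \eqref{eq:I1} and \eqref{eq:I2} we have $|P(f)|\le R^{O(1)}$. Sum the last display over the $O(\lr)$ relevant dyadic values $V\ge R^{-1}$; smaller values of $|P(f)|$ contribute $O(|\F|R^{-2})$. This proves \eqref{eq:sieveB}. \qed

\section{Proof of the Main Result}\label{sec:proof}

We now assume the hypotheses of Theorem \ref{thm:main}, and keep the notation of \S\ref{sec:sieve}.

\subsection{Averaging over the first family}

\begin{lem}\label{lem:equi}
Let $r\ge1$ and $\sigma<2\alpha/k$. Then
\[
\Delta_r(\sigma):=\sum_{\deg h=r,\ |h|\le R^\sigma}\Big(\frac{\log|h|}\lr\Big)^r\frac{|\avg{h(f)}_\F|^2}{|h|^{1/2}}\ \longrightarrow\ 0 .
\]
\end{lem}

\begin{proof}
The condition on $k$ says that $(k+1)(d\gamma-2\alpha)<2k\alpha$. So for a small $\eps_1>0$ the numbers
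\[
\lambda_-=\max(0,d\gamma-2\alpha)+\eps_1,\qquad\lambda_+=2\alpha-\eps_1
\]
satisfy $(k+1)\lambda_-\le k\lambda_+$ and $\sigma<\lambda_+/k$.

Let $R^{\lambda_-}\le Y\le R^{\lambda_+}$, and cover the region in \eqref{eq:dominate} by $O(\lr^d)$ unit cubes. Use \eqref{eq:sieveA} for the cubes with $e^{\one\cdot v}\le YR^{-\eps_1/2}$, and \eqref{eq:sieveB} for the rest, taking $\eps=\eps_1/8$ in both. Each cube contributes $\ll Y^{1/2}|\F|(R^{-\delta}+R^{-\eps_1/8})$ to the operator norm. Hence there is a $\delta_1>0$ such that, for large $R$ and all polynomials $P$ of length at most $Y$,
\begin{equation}\label{eq:window}
\avg{|P(f)|^2}_\F\le Y^{1/2-\delta_1}\|P\|^2 .
\end{equation}

Now let $2\le X\le R^{\lambda_+/k}$, and put $j=\lfloor\lambda_+\lr/\log X\rfloor$. Then $j\ge k$, so $R^{\lambda_-}\le X^j\le R^{\lambda_+}$. Let $P$ be a combination of Wick monomials of degree $r$ and length at most $X$. Apply \eqref{eq:window} to $P^j$, and use H\"older's inequality and \eqref{eq:hyper}. This gives
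\[
|\avg{P(f)}_\F|^2\le(2j)^rX^{1/2-\delta_1}\|P\|^2.
\]
By duality,
\[
\sum_{\deg h=r,\ |h|\le X}|\avg{h(f)}_\F|^2\ \ll\ \Big(\frac\lr{\log X}\Big)^rX^{1/2-\delta_1}.
\]
So the terms with $X/2<|h|\le X$ contribute $O(X^{-\delta_1})$ to $\Delta_r(\sigma)$. For fixed $X_0$, the bounds on the local roots give $\sum_{|h|\le X_0}|h(f)|^2\ll_{X_0}1$. Therefore $\Delta_r(\sigma)\ll X_0^{-\delta_1}+O_{X_0}(\lr^{-r})$. Let $R\to\infty$, and then let $X_0\to\infty$.
\end{proof}

\subsection{Convolving the two families}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\phi_l$ have radius $\sigma_l$, and choose $\sigma$ with $\sum_l\sigma_l<\sigma<\min(2\alpha/k,2\beta)$. By \eqref{eq:hilbert} and \eqref{eq:coords},
\[
K_{\phi_l}(f,\wt g)=m_l(g)+2\re\sum_ix_i(f)\beta_{l,i}(g),
\]
where $m_l(g)=2c_\F\re\,(w_{\phi_l}v_\square,v_{\wt g})$ and $\beta_{l,i}(g)=(w_{\phi_l}e_i,v_{\wt g})$. The second term is the value at $f$ of a linear form $X_l=\sum_\xi\beta_{l,\xi}(g)\,\xi$. The coefficient of block $i$ is $2\re\beta_{l,i}$ if $d=1$, and the coefficients are $\beta_{l,i}$ and $\ol{\beta_{l,i}}$ if $d=2$. Only variables of length at most $eR^{\sigma_l}$ occur. We expand $\prod_lK_{\phi_l}(f,\wt g)$ by \eqref{eq:wick}.

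\emph{The term $S=\emptyset$.} By \eqref{eq:squares} we have $m_l(g)=\frac12c_\F c_\G\phi_l(0)+o(1)$. Free blocks contribute nothing to $\E[X_lX_{l'}]$, and $\beta_{l,q}(g)=w_{\phi_l}(\log q)\,b_g(q)/\sqrt\nu$. Hence, by \eqref{eq:pnt},
\begin{align*}
\E[X_lX_{l'}]&=\frac2{\lr^2}\sum_q\frac{\log p\,\log q}q\,\hphi_l\Big(\frac{\log q}\lr\Big)\hphi_{l'}\Big(\frac{\log q}\lr\Big)\Big(|b_g(q)|^2+c_\F^2\re\big(b_g(q)^2\big)\Big)\\
&=(1+c_\F^2c_\G^2)\int_\R|u|\,\hphi_l(u)\hphi_{l'}(u)\,du+o(1).
\end{align*}
Both estimates are uniform in $g$. Comparing with \eqref{eq:gauss}, we see that this term tends to $\E\prod_l(-\mathcal{Z}_{c_\F c_\G}(\phi_l))$. We also see that the expectation $\Gamma_S(g)$ multiplying the term $S$ in \eqref{eq:wick} is always $O(1)$.

\emph{The terms $S\ne\emptyset$.} Give the variable $\xi$ the weight $\varpi_\xi=|\xi|^{-1/2}\log|\xi|/\lr$. Choose test functions $\psi_l$ with $\widehat\psi_l\ge|\hphi_l|$, whose radii have sum less than $\sigma$. On the slice of $\xi$ we have $w_{\phi_l}^2\ll\varpi_\xi w_{\psi_l}$. Bessel's inequality on each slice therefore gives the matrix inequality
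\begin{equation}\label{eq:bessel}
\sum_\xi\varpi_\xi^{-1}\beta_{l,\xi}(g)\ol{\beta_{l,\xi}(g')}\ \preceq\ O(1)\,K_{\psi_l}(g,g').
\end{equation}
The average of the term $S$ over $\F\times\G$ is
\[
\sum_{(\xi_l)_{l\in S}}\Big\langle\Big(\wick{\prod_{l\in S}\xi_l}\Big)(f)\Big\rangle_\F\ \Big\langle\Gamma_S(g)\prod_{l\in S}\beta_{l,\xi_l}(g)\Big\rangle_\G .
\]
Apply the Cauchy--Schwarz inequality with weights $\prod_l\varpi_{\xi_l}$. The sum involving $\F$ is $O(\Delta_{|S|}(\sigma))$, which is $o(1)$ by Lemma \ref{lem:equi}. By \eqref{eq:bessel} and Schur's theorem, the sum involving $\G$ is
\[
\ll\Big\langle\Gamma_S(g)\ol{\Gamma_S(g')}\prod_{l\in S}K_{\psi_l}(g,g')\Big\rangle_{g,g'\in\G},
\]
which is $O(1)$ by Lemma \ref{lem:tight}. We have proved that
\begin{equation}\label{eq:Kmoments}
\Big\langle\prod_{l=1}^r\big(-K_{\phi_l}(f,\wt g)\big)\Big\rangle_{\F\times\G}\ \longrightarrow\ \E\prod_{l=1}^r\mathcal{Z}_{c_\F c_\G}(\phi_l).
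\end{equation}

\emph{Return to the zeros.} By \eqref{eq:diag}, the pairs with $g=\wt f$ contribute $O(R^{\sigma/2}/|\G|)=o(1)$ to the averages in both \eqref{eq:moments} and \eqref{eq:Kmoments}. For the other pairs, \eqref{eq:explicit} and \eqref{eq:offdiag} show that the two products differ by $O(\lr^{-1}(1+|K_{\phi_0}(f,\wt g)|)^r)$. Take the radius of $\phi_0$ so small that \eqref{eq:Kmoments} applies to $2r$ copies of it. Then this difference has average $O(1/\lr)$, and \eqref{eq:moments} follows.
\end{proof}

\section{Convolving Particular Families}\label{sec:examples}

\subsection{Families at the threshold}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\psi$ have small radius, with $\widehat\psi\ge0$ and $\psi(0)>0$. By \eqref{eq:defect} with $\G=\wt\F$ and Bessel's inequality, it is enough to show that \eqref{eq:primepart} stays bounded away from $0$.

For $d=1$ we use the dihedral family studied by Fouvry and Iwaniec \cite{FI}. Let $N\equiv3\bmod4$ be prime, and let $R=N^2$. Let $\F$ consist of the weight one forms induced from the non-trivial class group characters of $\Q(\sqrt{-N})$. The class number is odd and equals $N^{1/2+o(1)}$. So these forms are cuspidal, and $|\F|=R^{1/4+o(1)}$. They are self-dual with non-trivial central character, so $c_f=1$. Inertia at $N$ acts on each through the trivial and the quadratic character, so $C_\F\asymp N^2$.

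At an inert prime the local roots are $\pm1$, and therefore $b_f(p^2)-c_\F=1$ for every $f\in\F$. By GRH for the quadratic character modulo $N$, these terms alone contribute $\psi(0)/8+o(1)$ to \eqref{eq:primepart}.

For $d=2$ let $\chi$ be a cubic character modulo $7$. Let $\F$ consist of the products of $\chi$ with the Legendre symbols of prime modulus in $[R^{1/2},2R^{1/2}]$. Then $c_f=0$, $C_\F\asymp R$ and $|\F|=R^{1/2+o(1)}$. For $p<R^{1/2}$ every $f$ has $b_f(p^2)=\chi(p)^2$. Hence \eqref{eq:primepart} is at least $\psi(0)/4+o(1)$.
\end{proof}

\subsection{The universal family}

\begin{proof}[Proof of Corollary \ref{cor:universal}]
Brumley and Mili\'cevi\'c \cite{BM} showed that there are $\gg R^{n+1}$ cusp forms on $\GL_n$ of analytic conductor at most $R$. Any set $\F'$ of them has $C_{\F'}\ll R^{2n}$.

The atom of $\fd$ at $0$ is the all-ones matrix. So \eqref{eq:sieveB} with $v=0$ shows that a homogeneous self-dual family $\F'$ has $|\F'|\ll R^\eps C_{\F'}^{1/2}$. Hence only $O(R^{n+\eps})$ of our forms are self-dual.

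We may thus take $\alpha=n+1$, $\gamma=2n$ and $d=2$ in Theorem \ref{thm:main}. This gives $k=\lceil n/2\rceil$, and so $2\alpha/k\ge4$.
\end{proof}

\subsection{Sparse sets of modular forms}

\begin{exa}\label{exa:gl2}
Fix two distinct even weights, and let $N\to\infty$ through the primes. Let $\F$ and $\G$ be \emph{any} sets of $\gg N^a$ newforms on $\Gamma_0(N)$, of the first and of the second weight respectively. Take $R=N^2$. Then $c_\F=c_\G=-1$, $C_\F\asymp Q(f\times g)\asymp R$ and $\alpha=\beta=a/2$.

If $a>1/2$, Theorem \ref{thm:main} shows that $\F\times\G$ is symplectic at every level, for small support. If $a>2/3$, the support is $a$. In that case, let $\phi\ge0$ approximate the Fej\'er kernel of radius $a$, as in \cite{ILS}. The average order of vanishing at the central point is then at most $1/a-1/2+o(1)$. Since every order is even, $L(\frac12,f\times g)\ne0$ for a proportion at least $\frac54-\frac1{2a}-o(1)$ of the pairs.

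For the full spaces we have $a=1$, and we obtain every level with support $1$. Shashkov \cite{Sha} proved that here the $1$-level density tends to $\hphi(0)-\frac12\int_{-1}^1\hphi(u)\,du$ for even Schwartz $\phi$ of radius less than $5/4$. Beyond radius $1$ this differs in general from $\hphi(0)-\frac12\phi(0)$. So in this example \eqref{eq:moments} is false for any support larger than the one given by Theorem \ref{thm:main}.
\end{exa}

\begin{thebibliography}{SST}

\bibitem[Ar]{Ar} J. Arthur, \emph{The Endoscopic Classification of Representations: Orthogonal and Symplectic Groups}, AMS Colloquium Publications \textbf{61}, 2013.

\bibitem[BM]{BM} F. Brumley and D. Mili\'cevi\'c, \emph{Counting cusp forms by analytic conductor}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024).

\bibitem[BH]{BH} C. J. Bushnell and G. Henniart, \emph{An upper bound on conductors for pairs}, J. Number Theory \textbf{65} (1997), 183--196.

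\bibitem[DM]{DM} E. Due\~nez and S. J. Miller, \emph{The effect of convolving families of $L$-functions on the underlying group symmetries}, Proc. London Math. Soc. \textbf{99} (2009), 787--820; arXiv:math/0607688.

\bibitem[DK]{DK} W. Duke and E. Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, Invent. Math. \textbf{139} (2000), 1--39.

\bibitem[FI]{FI} E. Fouvry and H. Iwaniec, \emph{Low-lying zeros of dihedral $L$-functions}, Duke Math. J. \textbf{116} (2003), 189--217.

\bibitem[GS]{GS} S. Gelbart and F. Shahidi, \emph{Boundedness of automorphic $L$-functions in vertical strips}, J. Amer. Math. Soc. \textbf{14} (2001), 79--107.

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. \textbf{72} (1995), 235--275.

\bibitem[He]{He} G. Henniart, \emph{Correspondance de Langlands et fonctions $L$ des carr\'es ext\'erieur et sym\'etrique}, Int. Math. Res. Not. (2010), 633--673.

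\bibitem[HR]{HR} C. P. Hughes and Z. Rudnick, \emph{Mock-Gaussian behaviour for linear statistics of classical compact groups}, J. Phys. A \textbf{36} (2003), 2919--2932.

\bibitem[Is]{Is} M. E. H. Ismail, \emph{Analytic properties of complex Hermite polynomials}, Trans. Amer. Math. Soc. \textbf{368} (2016), 1189--1210.

\bibitem[ILS]{ILS} H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. IH\'ES \textbf{91} (2000), 55--131.

\bibitem[JPS]{JPS} H. Jacquet, I. I. Piatetski-Shapiro and J. A. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. \textbf{105} (1983), 367--464.

\bibitem[Ja]{Ja} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge Tracts in Mathematics \textbf{129}, 1997.

\bibitem[KS]{KS} N. Katz and P. Sarnak, \emph{Zeroes of zeta functions and symmetry}, Bull. Amer. Math. Soc. \textbf{36} (1999), 1--26.

\bibitem[LP]{LP} J. D. Lichtman and A. Pascadi, \emph{Density theorems for $\GL_n$ via Rankin--Selberg $L$-functions}, arXiv:2408.13682.

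\bibitem[LRS]{LRS} W. Luo, Z. Rudnick and P. Sarnak, \emph{On the generalized Ramanujan conjecture for $\GL(n)$}, Proc. Sympos. Pure Math. \textbf{66}, part 2 (1999), 301--310.

\bibitem[MS]{MS} W. M\"uller and B. Speh, \emph{Absolute convergence of the spectral side of the Arthur trace formula for $\GL_n$}, Geom. Funct. Anal. \textbf{14} (2004), 58--93.

\bibitem[PT]{PT} A. Pascadi and J. Thorner, \emph{Large sieves for $\GL_n$ and applications}, arXiv:2508.14888.

\bibitem[Ru]{Ru} M. Rubinstein, \emph{Low-lying zeros of $L$-functions and random matrix theory}, Duke Math. J. \textbf{109} (2001), 147--181.

\bibitem[SST]{SST} P. Sarnak, S. W. Shin and N. Templier, \emph{Families of $L$-functions and their symmetry}, in \emph{Families of Automorphic Forms and the Trace Formula}, Springer, 2016, 531--578.

\bibitem[Sh]{Sh} F. Shahidi, \emph{Eisenstein Series and Automorphic $L$-Functions}, AMS Colloquium Publications \textbf{58}, 2010.

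\bibitem[Sha]{Sha} A. Shashkov, \emph{Low lying zeros of Rankin--Selberg $L$-functions}, arXiv:2308.16302.

\bibitem[ST]{ST} S. W. Shin and N. Templier, \emph{Sato--Tate theorem for families and low-lying zeros of automorphic $L$-functions}, Invent. Math. \textbf{203} (2016), 1--177.

\bibitem[Yo]{Yo} M. P. Young, \emph{The large sieve for self-dual Eisenstein series of varying levels}, preprint, 2022.

\end{thebibliography}

\end{document}
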